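\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{inotation}[itheorem]{Notation}

\renewcommand{\theenumi}{\alph{enumi}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\J{\mathcal{J}}
\def\hh{\widehat{h}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title[Prime power terms in magnified sequences]{A short proof of Mah\'e's bounds for prime power terms in elliptic divisibility sequences.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an elliptic divisibility sequence coming from a nontrivial isogeny has at most one prime power term beyond an explicit index. Mah\'e's bounds for composite indices and for prime indices all follow from this one argument, which uses no division polynomials.
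\end{abstract}

\maketitle

\section{Introduction}

The first remark one makes about the Mersenne problem is that if $2^{n}-1$ has at most one prime factor, then so has $2^{m}-1$ for every divisor $m$ of $n$. The same is true when $2^{n}-1$ is replaced by the denominator of the $n$-th multiple of a rational point on an elliptic curve. In this second setting only finitely many prime terms are expected \cite{EEW}.

Everest, Miller and Stephens \cite{EMS} prove this finiteness for \emph{magnified} points, such as images of rational points under nontrivial isogenies. Everest, Ingram, Mah\'e and Stevens \cite{EIMS} bound the number of prime power terms uniformly, under Lang's height conjecture. Mah\'e \cite{Mahe} gives explicit bounds in terms of the Szpiro ratio. In this article we combine the remark above with a gap principle to obtain a short proof of Mah\'e's theorem, in a stronger form.

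\subsection{Background}

\begin{inotation}\label{not-basic}
Elliptic curves and isogenies are defined over $\Q$, and the curves are given by minimal Weierstrass equations. For such a curve $E$, with discriminant $\Delta$ and $j$-invariant $j$, we put
$$h(E):=\tfrac{1}{12}\max\{h(j),\log|\Delta|\},\qquad H(E):=\max\{1,h(E)\}.$$
The Szpiro ratio of $E$ is $\log|\Delta|/\log\mathcal{F}$, where $\mathcal{F}$ is the conductor. The canonical height $\hh$ and the local heights $\lambda_{v}$ are normalized as in \cite[Chapter VI]{ATAEC}, so that $\hh=\sum_{v}\lambda_{v}=\frac12h(x)+O(1)$.

For a nonzero point $Q\in E(\Q)$ we write $x(Q)=A_{Q}/B_{Q}^{2}$ in lowest terms, with $B_{Q}\ge1$. When $Q$ has infinite order, $(B_{nQ})_{n\ge1}$ is its elliptic divisibility sequence.
\end{inotation}

\subsection{Statement of the results}

\begin{inotation}\label{not-isogeny}
We fix an isogeny $\sigma:E'\to E$ of degree $d\ge2$, a point $P'\in E'(\Q)$ of infinite order, and $P:=\sigma(P')$. Let $\J$ be the set of $n\ge1$ such that at most one prime factor of $B_{nP}$ does not divide $B_{P'}$. It contains the index of every prime power term of $(B_{nP})$.
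\end{inotation}

Here is the main theorem of \cite{Mahe}, as stated in the version of 2010.

\begin{itheorem}[Mah\'e]\label{thm-Mahe}
With Notation \ref{not-isogeny}, let $S$ be the larger of the Szpiro ratios of $E$ and $E'$, and let $C:=\max\{1,(20S)^{8}10^{4S}\}$.
\begin{enumerate}
\item Every $n\in\J$ which is not prime satisfies
$$n\le\max\left\{18C(\log(70C))^{2},\ 490000\,C\right\}.$$
\item Let $N_{i}$ be the $i$-th largest prime in $\J$, when it exists. Then
$$N_{1}\le\max\left\{4.2\times10^{30}C,\ 4\times10^{27}C^{7/2}\hh(P)^{5/2}\right\},\qquad N_{3}\le77C.$$
\end{enumerate}
\end{itheorem}

We deduce it from a statement in which primality of the index plays no role.

\begin{itheorem}\label{thm-main}
With Notation \ref{not-isogeny}, let $K\ge10^{15}$ be such that $H(E')\le K\hh(P')$ and $H(E)\le K\hh(P)$. Then $\J$ has at most one element
$$n\ge n_{0}:=10\sqrt{K\log K},$$
and such an element satisfies $n\le10^{24}(K\log K)^{3}\,\hh(P')^{5/2}$.
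\end{itheorem}

One can take $K=18C$. So the bound on $N_{3}$ already holds for $N_{2}$, and it drops to $O(\sqrt{C\log C})$. Composite indices need no further work: a composite $n\in\J$ has a proper divisor $m\ge\sqrt n$, which also lies in $\J$, so $n<n_{0}^{2}$.

The proof has three steps.
\begin{enumerate}
\item If $n\in\J$ is large, then $nP'$ or $nP$ is very close to the origin in the real topology (section \ref{sec-close}).
\item David's lower bound for linear forms in elliptic logarithms then bounds $n$ (section \ref{ssec-bound}).
\item Within that range, two large elements of $\J$ must divide each other (sections \ref{ssec-gap} and \ref{ssec-proof}).
\end{enumerate}
Besides standard local facts we quote two general theorems, those of David \cite{David} and of Hindry and Silverman \cite{HS}. Both are quoted in \cite{Mahe} too. The second serves only to pass from $K$ to $C$.

Step (a) is the descent of \cite{EMS} and \cite[Section 2]{EIMS}, and step (b) follows \cite{Ingram,Mahe}. The idea of combining David's bound with a gap principle to leave a single exception is used by Ingram \cite{Ingram} for integral multiples of a point; see also Stange \cite{Stange}. The simplification lies in step (c). Ingram and Mah\'e exclude composite indices by a separate argument with division polynomials, and apply the gap principle to coprime indices. In \cite{Mahe} that argument involves chains of three isogenies, the size of torsion points, and a comparison of $h(E)$ with $h(E')$ through Faltings heights. Our gap principle (Lemma \ref{lem-gap}) assumes no coprimality and concludes with a divisibility. This makes the separate argument unnecessary. It also lets us compare an index coming from $E'$ with one coming from $E$, which is why there is one exception instead of two.

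In section \ref{sec-HL} we recover from step (a) the conditional uniform bound of \cite{Mahe}. The reduction to Thue equations and the special families studied there are neither used nor reproved.

\section{Denominators and the distance to the origin.}

In this section $E$ is any curve as in Notation \ref{not-basic}, and $H:=H(E)$. The material is classical; we put it in the form we need.

\subsection{The finite places.}

\begin{lemma}\label{lem-formal}
Let $Q\in E(\Q)$ have infinite order, let $m\ge1$, and let $p$ be a prime.
\begin{enumerate}
\item $B_{Q}$ divides $B_{\phi(Q)}$ for every isogeny $\phi$ with source $E$.
\item If $p^{v_{p}(B_{Q})}>2$, then $v_{p}(B_{mQ})=v_{p}(mB_{Q})$.
\item If $p\mid B_{Q}$, then $v_{p}(B_{mQ})\le v_{p}(mB_{2Q})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$, the condition $p^{k}\mid B_{Q}$ says that $Q$ lies in the subgroup $\widehat{E}(p^{k}\Z_{p})$ of the formal group, that is, that $Q$ is zero modulo $p^{k}$ on the N\'eron model. Isogenies extend to N\'eron models, whence (a). If $p^{k}>2$, the formal logarithm is an isomorphism $\widehat{E}(p^{k}\Z_{p})\to p^{k}\Z_{p}$ \cite[IV.6.4]{AEC}, whence (b).

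For (c), note that $p^{v_{p}(B_{2Q})}>2$. This follows from (a) if $p$ is odd, and holds for $p=2$ because $\widehat{E}(2\Z_{2})/\widehat{E}(4\Z_{2})$ has order $2$. Hence $v_{p}(B_{mQ})\le v_{p}(B_{2mQ})=v_{p}(mB_{2Q})$.
\end{proof}

\subsection{The real place.}

\begin{notation}\label{not-norm}
Let $\omega_{1}(\Z+\tau\Z)$ be the period lattice of $E$, with invariants $g_{2}=c_{4}/12$ and $g_{3}=c_{6}/216$. We take $\tau$ in the usual fundamental domain, so $\omega_{1}$ is a shortest nonzero period. Let $\omega$ be the least positive real period, and put
$$t:=\im\tau\ge\sqrt3/2,\qquad q:=e^{2\pi i\tau},\qquad w:=\omega/|\omega_{1}|.$$
The identity component of $E(\R)$ is $\R/\omega\Z\simeq\R/\Z$. For $Q$ on this component, $\|Q\|\in[0,\frac12]$ denotes its distance to $0$ in $\R/\Z$. For any other real point we put $\|Q\|:=\frac12$.
\end{notation}

Clearly $\|Q_{1}\pm Q_{2}\|\le\|Q_{1}\|+\|Q_{2}\|$. For an integer $m\ge1$ and an isogeny $\phi$ we have
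\begin{gather}
\|mQ\|=m\|Q\|\quad\text{whenever}\quad m\|Q\|\le\tfrac12,\label{eq-linear}\\
\|\phi(Q)\|\le\deg(\phi)\,\|Q\|.\label{eq-isogeny}
\end{gather}
The reason for \eqref{eq-isogeny} is that $\phi$ and its dual act on the circles $\R/\Z$ by two integers whose product is $\deg(\phi)$.

We also need the estimates
\begin{equation}\label{eq-periods}
2\pi t\le13H,\qquad 1\le w\le4t/\sqrt3\le5H,\qquad \omega\le10\pi H.
\end{equation}
The first follows from $|j|\le e^{12H}$ and $|q|^{-1}\le|j|+2079$ \cite[Lemma 1]{BMZ}. One of $\omega_{1},\tau\omega_{1}$ has nonzero real part, and twice that real part is a period; so $w\le2|\tau|\le4t/\sqrt3$. Finally $|\omega_{1}|\le2\pi$, because $\Delta=(2\pi/\omega_{1})^{12}q\prod_{k\ge1}(1-q^{k})^{24}$ is a nonzero integer and $|q|<0.0044$.

\begin{lemma}\label{lem-height}
Every nonzero $Q\in E(\Q)$ satisfies
$$\left|\hh(Q)-\log B_{Q}+\log\|Q\|\right|\le7H.$$
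In particular $\log B_{Q}$ and $-\log\|Q\|$ are both at most $\hh(Q)+7H$.
\end{lemma}

\begin{proof}
At a prime $p$ we have Tate's inequalities \cite[Chapter III, Theorem 4.5]{Lang}
$$-\tfrac1{24}\log^{+}|j|_{p}\le\lambda_{p}(Q)-\tfrac12\log^{+}|x(Q)|_{p}\le-\tfrac1{12}\log|\Delta|_{p}.$$
Summing them gives $|\hh(Q)-\log B_{Q}-\lambda_{\infty}(Q)|\le H$.

After replacing $Q$ by $-Q$ if necessary, choose an elliptic logarithm $z=\omega_{1}\zeta$ of $Q$ with $|\re\zeta|\le\frac12$ and $s:=\im\zeta/t\in[0,\frac12]$. With $u:=e^{2\pi i\zeta}$ we have \cite[VI.3.4]{ATAEC}
$$\lambda_{\infty}(Q)=\pi t\left(s^{2}-s+\tfrac16\right)-\log|1-u|-\sum_{k\ge1}\log\left|(1-q^{k}u)(1-q^{k}/u)\right|.$$
In absolute value the first term is at most $13H/12$, and the series is at most $-\sum_{k\ge1}\log(1-|q|^{k/2})<0.1$. So $\bigl|\lambda_{\infty}(Q)+\log|1-u|\bigr|\le2H$.

It remains to compare $|1-u|$ with $\|Q\|$. Put $\mu:=\min\{|\zeta|,\frac25\}$. Then
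$$\mu\le|1-u|\le2\pi\mu.$$
Indeed $|1-u|\le\min\{2\pi|\zeta|,2\}$. The lower bound is clear if $|u|\le\frac12$, and otherwise $|1-u|^{2}=(1-|u|)^{2}+4|u|\sin^{2}(\pi\re\zeta)\ge|\zeta|^{2}$. Next,
$$\mu/w\le\|Q\|\le5\mu/4.$$
The left inequality holds because every logarithm of $Q$ other than $z$ has modulus at least $\frac25|\omega_{1}|$. The right one is clear if $\mu=\frac25$. If $\mu<\frac25$, the period $z-\overline{z}$ is shorter than $\omega_{1}$, so $z$ is real and $\|Q\|\le\mu/w$. Thus $\frac45\le|1-u|/\|Q\|\le10\pi H\le e^{4H}$, and the three errors add up to at most $7H$.
\end{proof}

\section{Prime power terms and points close to the origin.}\label{sec-close}

\begin{notation}\label{not-types}
We work under the hypotheses of Theorem \ref{thm-main}, and put $\eta:=\hh(P')$ and $T:=K\eta$. Then $\hh(P)=d\eta$, and
$$1\le H(E')\le T,\qquad H(E)\le dT.$$
For $n\in\J$, let $V_{n}$ be the largest divisor of $B_{nP'}$ coprime to $B_{P'}$. We say that $n$ has \emph{type I} if $V_{n}\le2$, and \emph{type II} otherwise. We set
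$$(R_{n},\delta_{n}):=\begin{cases}(P',1)&\text{for type I},\\ (P,d)&\text{for type II}.\end{cases}$$
In both cases $\hh(R_{n})=\delta_{n}\eta$, and $R_{n}$ lies on a curve with $H\le\delta_{n}T$.
\end{notation}

\begin{lemma}\label{lem-divisors}
Let $n\in\J$ and $m\mid n$. Then $m\in\J$, and if $n$ has type I then so has $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-formal}(a) we have $B_{mP}\mid B_{nP}$ and $B_{mP'}\mid B_{nP'}$.
\end{proof}

\begin{proposition}\label{prop-close}
Let $n\in\J$ and $(R,\delta):=(R_{n},\delta_{n})$. Then
\begin{equation}\label{eq-small}
\log B_{nR}\le\tfrac1d\,n^{2}\delta\eta+\log n+12\delta T.
\end{equation}
If moreover $n\ge n_{0}$, then
\begin{equation}\label{eq-close}
-\log\|nR\|\ge\tfrac13\,n^{2}\delta\eta.
\end{equation}
\end{proposition}

\begin{proof}
If $n$ has type I, Lemma \ref{lem-formal}(c) gives $B_{nP'}\le2nB_{2P'}$. By Lemma \ref{lem-height},
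$$\log B_{nP'}\le\log(2n)+4\eta+7T\le\log n+8T.$$

Suppose that $n$ has type II. Since $V_{n}$ divides $B_{nP}$, it is a power of the unique prime $\ell$ which divides $B_{nP}$ but not $B_{P'}$. The dual isogeny $\widehat{\sigma}$ sends $nP$ to $dnP'$, and $V_{n}>2$. So Lemma \ref{lem-formal}(a) and (b) give
$$v_{\ell}(B_{nP})\le v_{\ell}(B_{dnP'})=v_{\ell}(dB_{nP'}).$$
The other prime factors of $B_{nP}$ divide $B_{P'}$, hence $B_{P}$, and Lemma \ref{lem-formal}(c) applies to them. Therefore $B_{nP}\le nB_{2P}\cdot dB_{nP'}$, and by Lemma \ref{lem-height}
$$\log B_{nP}\le\log(nd)+(4d\eta+7dT)+(n^{2}\eta+7T)\le n^{2}\eta+\log n+12dT.$$
This proves \eqref{eq-small}.

As $d\ge2$ and $\delta T\ge1$, Lemma \ref{lem-height} and \eqref{eq-small} give
$$-\log\|nR\|\ge\delta\eta\left(\tfrac12n^{2}-K(\log n+19)\right).$$
The quotient $n^{2}/(\log n+19)$ increases with $n$. At $n_{0}$ it is at least $50K$, because $n_{0}\le K$ and $19\le\log K$. Inequality \eqref{eq-close} follows.
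\end{proof}

\section{Large indices and elliptic logarithms.}

\subsection{David's theorem.}

We quote \cite[Th\'eor\`eme 2.1]{David} for two logarithms over $\Q$. The factor $3$ in front of $\hh$ allows for the different normalization of the canonical height in \cite{David}.

\begin{theorem}[David]\label{thm-David}
With Notation \ref{not-norm}, let $h_{0}:=\max\{1,h(1:g_{2}:g_{3}),h(j)\}$. Let $z_{1},z_{2}$ be nonzero elliptic logarithms of rational points $Q_{1},Q_{2}$ (the origin is allowed), and let $\beta_{1},\beta_{2}$ be integers with $L:=\beta_{1}z_{1}+\beta_{2}z_{2}\ne0$. Suppose that, for $i=1,2$,
$$a\ge\max\left\{h_{0},\ 3\hh(Q_{i}),\ \frac{3\pi|z_{i}|^{2}}{|\omega_{1}|^{2}t}\right\},\qquad b\ge\max\left\{a,\ eh_{0},\ \log^{+}|\beta_{i}|\right\}.$$
Then $-\log|L|\le4\times10^{41}a^{2}(b+1)(\log b+h_{0}+1)^{3}$.
\end{theorem}

\begin{lemma}\label{lem-David}
With Notation \ref{not-types}, every integer $N\ge1$ satisfies
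$$-\log\|NP'\|\le10^{40}(\log N+104T)^{6}.$$
\end{lemma}

\begin{proof}
We work on $E'$. Let $z_{1}$ be a real logarithm of $2P'$ with $|z_{1}|\le\omega/2$, and let $z_{2}=\omega$. Take $\beta_{1}=N$, and choose $\beta_{2}$ so that $|L|=\omega\|2NP'\|$. Then $|\beta_{2}|\le N$, and $0<|L|\le20\pi T\|NP'\|$ by \eqref{eq-periods}.

We have $(1:g_{2}:g_{3})=(216:18c_{4}:c_{6})$, with $c_{4}^{3}=j\Delta$ and $c_{6}^{2}=(j-1728)\Delta$. Since $|j|,|\Delta|\le e^{12T}$, this gives $h_{0}\le13T$. Also $3\hh(2P')=12\eta\le T$, and $3\pi w^{2}/t\le16\pi t\le104T$ by \eqref{eq-periods}. So Theorem \ref{thm-David} applies with $a=104T$ and $b=\log N+104T$. As $\log b+h_{0}+1\le b/4$, it gives $-\log|L|\le7\times10^{39}b^{6}$. To conclude, note that $\log(20\pi T)\le b$.
\end{proof}

\subsection{An upper bound for the large indices.}\label{ssec-bound}

\begin{proposition}\label{prop-bound}
Let $n\in\J$ with $n\ge n_{0}$. Then
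$$\delta_{n}n\le K^{10T}\qquad\text{and}\qquad n\le10^{24}(K\log K)^{3}\eta^{5/2}.$$
\end{proposition}

\begin{proof}
Put $N:=\delta_{n}n$. The point $NP'$ is $nR_{n}$ for type I and $\widehat{\sigma}(nR_{n})$ for type II. So $\|NP'\|\le\delta_{n}\|nR_{n}\|$ by \eqref{eq-isogeny}. Comparing \eqref{eq-close} with Lemma \ref{lem-David}, and using $\delta_{n}\le N$, we get
\begin{equation}\label{eq-compare}
nN\eta\le4\times10^{40}(\log N+104T)^{6}.
\end{equation}
Since $\log N+104T\le104\,TN^{1/12}$, it follows that $N^{1/2}\le10^{53}KT^{5}\le(KT)^{5}$. As $KT\le K^{T}$, this proves the first bound. Consequently $\log N+104T\le14T\log K$, and \eqref{eq-compare} gives $n^{2}\eta\le4\times10^{40}(14K\eta\log K)^{6}$, which implies the second.
\end{proof}

\subsection{The gap principle as a divisibility.}\label{ssec-gap}

\begin{lemma}\label{lem-gap}
Let $n\in\J$ with $n\ge n_{0}$, and let $R:=R_{n}$. If an integer $m\ge1$ satisfies $n\|mR\|\le\frac16$ and $m\|nR\|\le\frac16$, then $n$ divides $m$.
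\end{lemma}

\begin{proof}
Write $m=kn\pm r$ with $k\ge0$ and $0\le r\le n/2$. Then $kn\le2m$, so
$$n\|rR\|\le n\|mR\|+kn\|nR\|\le\tfrac12.$$
By \eqref{eq-linear} we have $n\|rR\|=\|nrR\|\le r\|nR\|$, hence $\|rR\|\le\|nR\|$. If $r\ne0$, then \eqref{eq-close} and Lemma \ref{lem-height} give
$$\tfrac13n^{2}\delta_{n}\eta\le-\log\|rR\|\le\tfrac14n^{2}\delta_{n}\eta+7\delta_{n}T.$$
This means $n^{2}\le84K$, which contradicts $n\ge n_{0}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}.}\label{ssec-proof}

The upper bound is in Proposition \ref{prop-bound}, so only uniqueness remains. Put $X:=K^{10T}$. By Proposition \ref{prop-bound} and \eqref{eq-close}, every $n\in\J$ with $n\ge n_{0}$ satisfies
$$\delta_{n}n\le X\qquad\text{and}\qquad\|nR_{n}\|\le e^{-n_{0}^{2}\eta/3}=K^{-100T/3}\le X^{-3}.$$
Let $m$ and $n$ be two such indices. Suppose that $m$ has type I and $n$ has type II. By \eqref{eq-isogeny},
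$$n\|mP\|\le dn\|mP'\|\le X^{-2}\qquad\text{and}\qquad m\|nP\|\le X^{-2}.$$
Lemma \ref{lem-gap} gives $n\mid m$. Then $n$ has type I by Lemma \ref{lem-divisors}, a contradiction.

So $m$ and $n$ have the same type. With $R:=R_{m}=R_{n}$, both $n\|mR\|$ and $m\|nR\|$ are at most $X^{-2}$. Lemma \ref{lem-gap} gives $n\mid m$ and $m\mid n$, so $m=n$.\qed

\subsection{The proof of Theorem \ref{thm-Mahe}.}

The conductor of an elliptic curve over $\Q$ is greater than $1$ and divides the minimal discriminant. Hence $S\ge1$ and $C>10^{14}$. For the same reason $h(E)\ge\frac1{12}\log2$, so $H(E)\le18h(E)$, and likewise for $E'$.

The theorem of Hindry and Silverman \cite{HS}, in the form also used in \cite{Mahe}, says that a rational point $Q$ of infinite order on a curve $E_{0}/\Q$ with Szpiro ratio $S_{0}$ satisfies
$$h(E_{0})\le(20S_{0})^{8}10^{4S_{0}}\,\hh(Q).$$
So Theorem \ref{thm-main} applies with $K=18C$ and $n_{0}^{2}=1800\,C\log(18C)$.

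(a) Let $n\in\J$ be composite. Its largest proper divisor $m$ lies in $\J$ by Lemma \ref{lem-divisors}, so $m<n_{0}$ by Theorem \ref{thm-main}. Therefore
$$n\le m^{2}<1800\,C\log(18C)\le\sqrt{18C(\log(70C))^{2}\cdot490000\,C},$$
and a geometric mean is at most the maximum.

(b) Every element of $\J$ other than the largest is less than $n_{0}\le77C$. In particular $N_{3}<N_{2}\le77C$. Finally, either $N_{1}<n_{0}\le77C$ or
$$N_{1}\le10^{24}\,18^{3}\,C^{3}(\log(18C))^{3}\,\hh(P')^{5/2}\le4\times10^{27}C^{7/2}\hh(P)^{5/2},$$
since $(\log(18C))^{3}\le\frac12C^{1/2}$ for $C\ge10^{14}$.\qed

\section{Uniformity under the Hall--Lang conjecture.}\label{sec-HL}

Lang's conjecture asserts that $h(E)\le C_{L}\hh(Q)$ for every rational point $Q$ of infinite order on every curve $E$, with an absolute constant $C_{L}$. The Hall--Lang conjecture asserts that there are constants $c,M>0$ such that $\max\{|x|,|y|\}\le c\max\{|A|,|B|\}^{M}$ for all integers with $y^{2}=x^{3}+Ax+B$ and $4A^{3}+27B^{2}\ne0$. Taking $A=x=0$ shows that $M\ge\frac12$. The next result is also from \cite{Mahe}, and we apply the Hall--Lang conjecture as is done there.

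\begin{proposition}[Mah\'e]
Assume both conjectures. With Notation \ref{not-isogeny}, if $d>4M$ then $\max\J$ is bounded independently of $(E,P,\sigma)$.
\end{proposition}

\begin{proof}
Take $K=\max\{10^{15},18C_{L}\}$. Implied constants depend only on $c$ and $M$. Let $Q$ be a nonzero rational point on $E$ or $E'$, and let $b_{2},c_{4},c_{6},H$ refer to that curve. The number $\xi:=36x(Q)+3b_{2}$ is the abscissa of $Q$ on the model $y^{2}=x^{3}-27c_{4}x-54c_{6}$, so $\hh(Q)=\frac12h(\xi)+O(H)$ by \cite[Theorem 1.1]{Sil90}. Moreover $B_{Q}^{2}\xi$ is the abscissa of an integral point on $y^{2}=x^{3}-27c_{4}B_{Q}^{4}x-54c_{6}B_{Q}^{6}$. The Hall--Lang conjecture therefore gives
$$\hh(Q)\le3M\log B_{Q}+O(H).$$
For $n\in\J$, apply this to $Q=nR_{n}$ and use \eqref{eq-small}. We get $(1-3M/d)\,n^{2}=O(K(\log n+1))$. Since $1-3M/d>\frac14$, this bounds $n$.
\end{proof}

\end{document}
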